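\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tO}{\tilde{\Omega}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Minimizers of 3D anisotropic interaction energies by matching covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carrillo and Shu that an anisotropic Riesz repulsion with nonnegative Fourier transform, together with quadratic attraction, has a unique minimizer up to translation, with an explicit density on a possibly degenerate ellipsoid. Replacing any probability measure by the ellipsoidal measure with the same covariance matrix does not increase the energy of any one-dimensional marginal, so only a matrix remains to be optimized. The argument covers all singularities $0<s<3$ and the degenerate case at once, and needs no axial symmetry. It uses no Euler--Lagrange conditions, special functions or continuation in a parameter. The collapse to a segment or a disc for strong anisotropy follows, with an explicit constant.
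\end{abstract}

\maketitle

\section{Introduction}

This note concerns the minimizers, among all probability measures $\rho$ on $\R^3$, of
\begin{equation}
E[\rho]=\frac12\iint W(x-y)\rd\rho(x)\rd\rho(y),
\end{equation}
for the potential
\begin{equation}
W(x)=K(x)+|x|^2,\qquad K(x)=|x|^{-s}\Omega(\bar x),\qquad 0<s<3 .
\end{equation}
Here $\bar x=x/|x|$ and $K(0)=+\infty$. The standing hypothesis on the angular profile is
\[
\text{{\bf (H)}: $\Omega$ is an even, positive, $C^\infty$ function on $S^2$.}
\]
The Fourier transform of $K$ is a positive multiple of $|\xi|^{s-3}\tO(\bar\xi)$, for a smooth function $\tO$ on $S^2$. The main theorem of Carrillo and Shu \cite[Theorem 3.1]{CS3} treats axisymmetric $\Omega$ with $\tO\ge0$. It says that the minimizer is a linear image of the density $c(1-|x|^2)_+^{(s-1)/2}$, and that the supporting ellipsoid is nondegenerate if $\tO>0$.

We first review the known proofs. Explicit anisotropic minimizers were found for particular Coulomb-type kernels in \cite{MRS,CMMRSV,CMMRSV2}, and for general profiles in the plane in \cite{CS2}. The proof in \cite{CS3} writes $K$ as a superposition of one-dimensional kernels when $s<1$, and reaches $1\le s<3$ by analytic continuation in $s$. Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV} removed the axial symmetry for $s=1$, using a Fourier representation of the potential of an ellipsoid. Together with Frank they extended this to all $0<s<3$, and to some higher dimensional cases, in \cite{FMMRSV}, which is the work closest to ours. There the potential is evaluated through an identity between Bessel and hypergeometric functions, the ellipsoid is found by a continuity method along a path of kernels, and the degenerate case is handled separately.

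The proofs in \cite{CS3,MMRSV,FMMRSV} share one plan. An abstract argument gives a minimizer and characterizes it by Euler--Lagrange conditions. One then computes the potential of an ellipsoidal measure, solves a nonlinear system for the ellipsoid, and checks an inequality outside it.

We compare energies directly instead. The repulsive energy of $\rho$ is an average, with weight $\tO$, of a fixed functional $J$ of the one-dimensional marginals of $\rho$. For a given second moment, $J$ is smallest at a dilate of $c(1-t^2)_+^{(s+1)/2}$. \emph{Every} marginal of an ellipsoidal measure has this form. So the ellipsoidal measure with the same covariance as $\rho$ is at least as good as $\rho$ in all directions simultaneously, and it has the same attractive energy. What remains is to minimize a lower semicontinuous function on the closed cone of positive semidefinite matrices. Degenerate ellipsoids are just boundary points of this cone.

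Several ingredients come from earlier work. Decomposing into directions, and the role of the marginals of the ellipsoidal measures, are ideas of \cite{CS2,CS3}. For $s=1$ our matrix function \eqref{F} appears in \cite{MMRSV}, as an auxiliary function whose critical points solve the Euler--Lagrange system. The uniqueness step adapts the convexity and analyticity argument of \cite{CS2,MMRSV}. The one-dimensional extremal problem is also known: see \cite{CV,Fr} for $s<1$, \cite{HL} for $s=1$, and \cite{SV} for $1<s<3$. Matching covariances is familiar from the maximal entropy property of Gaussians. Our contribution is the reduction of the anisotropic problem by this comparison, together with a proof of the one-dimensional inequality for all $0<s<3$ by an ordinary differential equation and the maximum principle. Only textbook results are used without proof.

Section \ref{sec_FT} expresses the energy through marginals. Section \ref{sec_ell} states and proves the main theorem. Section \ref{sec_col}, which is not needed for the main theorem, deduces the two collapse theorems of \cite{CS3}.

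\section{Fourier transform and marginals}\label{sec_FT}

We use the convention $\hat\mu(\xi)=\int e^{-ix\cdot\xi}\rd\mu(x)$. If a tempered distribution on $\R^3$ is homogeneous of degree $-s$ and smooth away from $0$, its Fourier transform is homogeneous of degree $s-3$ and smooth away from $0$ \cite[Theorems 7.1.16 and 7.1.18]{Ho}. As $s-3>-3$, it has no part concentrated at $0$. We may therefore define a smooth, real, even function $\tO\not\equiv0$ on $S^2$ by $\hat K=(2\pi)^3|\xi|^{s-3}\tO(\bar\xi)$. Equivalently,
\begin{equation}\label{FT}
\int K(x)G(x)\rd x=\int|\xi|^{s-3}\tO(\bar\xi)\hat G(\xi)\rd\xi\qquad\text{for all Schwartz functions }G .
\end{equation}
This $\tO$ agrees with that of \cite{CS3} up to a positive factor.

Call a probability measure \emph{centered} if it has finite second moment and mean zero. Since $W\ge|x|^2$, every measure of finite energy has a centered translate. For $e\in S^2$ let $\rho^e$ be the image of $\rho$ under $x\mapsto x\cdot e$, so that $\widehat{\rho^e}(r)=\hat\rho(re)$. For a probability measure $\nu$ on $\R$ put
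\[
J[\nu]=\int_0^\infty r^{s-1}|\hat\nu(r)|^2\rd r\in(0,\infty].
\]
In integrals we take $0\cdot\infty=0$.

\begin{lemma}\label{lem_E}
Assume {\bf (H)} and $\tO\ge0$. For every centered $\rho$,
\begin{equation}\label{E}
E[\rho]=\frac12\int_{S^2}\tO(e)J[\rho^e]\rd e+\int|x|^2\rd\rho .
\end{equation}
\end{lemma}

\begin{proof}
The attractive part of $E$ is $\int|x|^2\rd\rho$. Let $g$ be the standard Gaussian density and $g_\epsilon=\epsilon^{-3}g(\cdot/\epsilon)$. By \eqref{FT} and Fubini's theorem,
\begin{equation}\label{moll}
\iint(K*g_\epsilon)(x-y)\rd\rho(x)\rd\rho(y)=\int|\xi|^{s-3}\tO(\bar\xi)\,e^{-\epsilon^2|\xi|^2/2}\,|\hat\rho(\xi)|^2\rd\xi .
\end{equation}
As $\epsilon\to0$, the right side increases to $\int_{S^2}\tO(e)J[\rho^e]\rd e$, by polar coordinates.

On the left, $K*g_\epsilon\to K$ at every point, including $0$. Split $\int K(x-y)g(y)\rd y$ at $|x-y|=|x|/2$, and use $g(y)\le C|x|^{-3}$ on the inner part. This gives $K*g\le C|x|^{-s}$, so by scaling $0\le K*g_\epsilon\le C'K$ for all $\epsilon$. Hence the left side of \eqref{moll} tends to $\iint K(x-y)\rd\rho\rd\rho$. This follows from dominated convergence if that integral is finite, and from Fatou's lemma otherwise.
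\end{proof}

\begin{lemma}\label{lem_pos}
Assume {\bf (H)} and $2\le s<3$. Then $\min\tO>0$.
\end{lemma}

\begin{proof}
Fix $e_0\in S^2$ and let $q_\epsilon(\xi)=|\xi|^2-(1-\epsilon)(\xi\cdot e_0)^2$ with $0<\epsilon\le1$. Then $e^{-q_\epsilon}=\hat G$ for a positive Gaussian $G$, and \eqref{FT} reads
\[
\int KG\rd x=\tfrac12\Gamma(\tfrac s2)\int_{S^2}\tO\,q_\epsilon^{-s/2}\rd e .
\]
In particular, the constant $c_s$ that is the transform of the profile $1$ is positive. Applying the identity to the profile $\Omega-\min\Omega\ge0$ gives $\int_{S^2}(\tO-c_s\min\Omega)\,q_\epsilon^{-s/2}\rd e\ge0$. As $\epsilon\to0$, the weights $q_\epsilon^{-s/2}$ stay bounded outside any neighborhood of $\pm e_0$, while their mass tends to $2\pi\int_{-1}^1(1-t^2)^{-s/2}\rd t=\infty$. Dividing by the mass, we obtain $\tO(e_0)\ge c_s\min\Omega$.
\end{proof}

\section{Ellipsoidal minimizers}\label{sec_ell}

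Consider the probability densities
\[
\rho_*(x)=c\,(1-|x|^2)_+^{(s-1)/2}\quad\text{on }\R^3,\qquad f(t)=c'\,(1-t^2)_+^{(s+1)/2}\quad\text{on }\R,
\]
and let $m=\int t^2f\rd t$. For a symmetric positive semidefinite matrix $A$, let $\rho_A$ be the image of $\rho_*$ under $x\mapsto Ax$. Its support is an ellipsoid, which is degenerate exactly when $A$ is singular.

\begin{theorem}\label{thm_ell}
Let $0<s<3$, and assume {\bf (H)} and $\tO\ge0$.
\begin{enumerate}
\item There is a unique symmetric positive semidefinite matrix $A$ such that the minimizers of $E$ are exactly the translates of $\rho_A$. Moreover $A\ne0$.
\item If $\tO>0$, then $A$ is invertible. For $2\le s<3$, {\bf (H)} alone implies $\tO>0$.
\item If $\Omega$ is axisymmetric about the $x_3$-axis, then $A=\diag(a,a,b)$.
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 3.1]{CS3}. The measure called $\rho_{a,b}$ there is $\rho_A$ with $A=R_3\diag(a,a,b)$, where $R_3>0$ is a fixed normalizing radius. The heart of the proof is the following inequality.

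\begin{lemma}\label{lem_1D}
Let $0<s<3$. Then $J[f]<\infty$, and $J[\nu]\ge J[f]$ for every probability measure $\nu$ on $\R$ with $\int t^2\rd\nu=m$.
\end{lemma}

\subsection{The one-dimensional inequality}

We show that the potential generated by $f$ lies above a parabola and coincides with it on $[-1,1]$. This potential is computed in hypergeometric form in \cite{FMMRSV}, but we only need the differential equation it satisfies.

\begin{proof}[Proof of Lemma \ref{lem_1D}]
\emph{Step 1: the potential.} Let $\phi(r)=\hat f(r)=\int f(t)\cos rt\rd t$. Integrating $\partial_t[(1-t^2)^{(s+3)/2}\sin rt]$ over $[-1,1]$ gives
\begin{equation}\label{phi}
r\phi''+(s+3)\phi'+r\phi=0 .
\end{equation}
Dividing by $r$ and letting $r\to0$, we find $m=-\phi''(0)=1/(s+4)$.

By \eqref{phi}, the function $v=r^{(s+3)/2}\phi$ solves $v''+v=\gamma r^{-2}v$ with $\gamma=(s+1)(s+3)/4$. Thus $(v^2+v'^2)'\le\gamma r^{-2}(v^2+v'^2)$, and $v$ is bounded on $[1,\infty)$. Hence $r^{s-1}\phi=O(r^{(s-5)/2})$ at infinity, and $r^{s-1}\phi\in L^1(0,\infty)$ because $0<s<3$. It follows that $J[f]<\infty$ and that
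\[
u(t)=\int_0^\infty r^{s-1}\phi(r)\cos rt\rd r
\]
is bounded, continuous and even. For every probability measure $\nu$, Fubini's theorem gives
\begin{equation}\label{pair}
\int u\rd\nu=\int_0^\infty r^{s-1}\phi\,\operatorname{Re}\hat\nu\rd r,\qquad\text{and in particular}\qquad\int uf\rd t=J[f].
\end{equation}

\emph{Step 2: its equation.} Define
\[
L=(1-t^2)\partial_t^2-(s-1)t\partial_t+2s,\qquad D=r^2\partial_r^2+(s-1)r\partial_r+r^2-2s ,
\]
so that $L\cos rt=-D\cos rt$. Given $\chi\in C_c^\infty(\R)$, the function $h(r)=\int\chi(t)\cos rt\rd t$ is a Schwartz function. In the sense of distributions,
\[
\langle Lu,\chi\rangle=-\int_0^\infty r^{s-1}\phi\,Dh\rd r=-\int_0^\infty\Big(r^{s+1}(\phi h'-\phi'h)-2r^s\phi h\Big)'\rd r=0,
\]
where the middle equality is \eqref{phi}. So $u$ is a smooth solution of $Lu=0$ away from $t=\pm1$, where the leading coefficient of $L$ vanishes.

\emph{Step 3: the parabola.} One checks that $L(1-st^2)=0$. Put
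\[
w(t)=u(t)-u(0)(1-st^2).
\]
Then $Lw=0$ on $(-1,1)$ and $w(0)=w'(0)=0$, so $w=0$ on $[-1,1]$. By \eqref{pair},
\[
J[f]=u(0)(1-sm),
\]
and $u(0)>0$ since $sm<1$. As $u$ is bounded, $w(t)\to+\infty$ when $|t|\to\infty$. If $w$ were negative somewhere, it would have a negative minimum at a point with $|t|>1$. At that point $w'=0$ and $w''\ge0$, so $Lw=(1-t^2)w''+2sw<0$, which is impossible. Hence $u(t)\ge u(0)(1-st^2)$ for all $t\in\R$.

\emph{Step 4: conclusion.} If $\int t^2\rd\nu=m$, Step 3 gives $\int u\rd\nu\ge u(0)(1-sm)=J[f]$. From $|\hat\nu|^2\ge2\phi\operatorname{Re}\hat\nu-\phi^2$ and \eqref{pair} we get
\[
J[\nu]\ge2\int u\rd\nu-J[f]\ge J[f].\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm_ell}}

\begin{proof}[Proof of Theorem \ref{thm_ell}]
\emph{Step 1: matching covariances.} Integrating $\rho_*$ over the planes $x\cdot e=t$ shows that $\rho_*^e=f$ for every $e\in S^2$. Since $Ax\cdot e=x\cdot Ae$, the marginal $\rho_A^e$ is the image of $f$ under $t\mapsto|Ae|\,t$. In particular $\rho_A$ has covariance matrix $mA^2$, and $J[\rho_A^e]=|Ae|^{-s}J[f]$.

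Let $\rho$ be centered, and let $A$ be the positive semidefinite square root of $m^{-1}\int x\otimes x\rd\rho$. For every $e$, the marginals $\rho^e$ and $\rho_A^e$ have the same second moment $m|Ae|^2$. If $Ae\neq0$, Lemma \ref{lem_1D} and a dilation give $J[\rho^e]\ge J[\rho_A^e]$. If $Ae=0$, both marginals are $\delta_0$. Therefore \eqref{E} yields
\[
E[\rho]\ge E[\rho_A]=F(A^2),
\]
where
\begin{equation}\label{F}
F(M)=\frac{J[f]}2\int_{S^2}\tO(e)\,(e\cdot Me)^{-s/2}\rd e+m\tr M .
\end{equation}

\emph{Step 2: existence.} By Fatou's lemma, $F$ is lower semicontinuous on the closed cone of symmetric positive semidefinite matrices. Also $F(M)\ge m\tr M$, $F(I)<\infty$ and $F(0)=\infty$. So $F$ attains its minimum at some $M=A^2\ne0$. By Step 1, $\rho_A$ minimizes $E$.

\emph{Step 3: uniqueness.} Let $\rho$ be any centered minimizer. By \eqref{E} and the parallelogram identity,
\[
E\Big[\frac{\rho+\rho_A}2\Big]=\min E-\frac18\int|\xi|^{s-3}\tO(\bar\xi)\,|\hat\rho-\hat\rho_A|^2\rd\xi .
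\]
So $\hat\rho=\hat\rho_A$ on the nonempty open cone where $\tO(\bar\xi)>0$. That is, $\rho^e=\rho_A^e$ whenever $\tO(e)>0$. Taking three linearly independent such $e$, we see that $\rho$ has compact support. Then $\hat\rho-\hat\rho_A$ is real analytic and vanishes on an open set, so $\rho=\rho_A$. The covariance of $\rho_A$ determines $A$. This proves item (1).

If $\Omega$ is axisymmetric, uniqueness makes $\rho_A$ invariant under rotations about the $x_3$-axis. Its covariance $mA^2$ then commutes with these rotations, which gives item (3).

\emph{Step 4: nondegeneracy.} Suppose $Me_0=0$ for some $e_0\in S^2$. As $M\neq0$, we have $e\cdot Me>0$ for almost every $e$. Divide the inequality $F(M+t\,e_0\otimes e_0)-F(M)\ge0$ by $t>0$ and let $t\to0$. Fatou's lemma gives
\[
\frac{sJ[f]}4\int_{S^2}\tO(e)\,(e\cdot e_0)^2\,(e\cdot Me)^{-1-s/2}\rd e\le m .
\]
But $e\cdot Me=(e-e_0)\cdot M(e-e_0)\le C|e-e_0|^2$, and $|e-e_0|^{-2-s}$ is not integrable near $e_0$ on $S^2$. Hence $\tO(e_0)=0$. Together with Lemma \ref{lem_pos}, this proves item (2).
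\end{proof}

\begin{remark}
In $\R^d$ with $d\ge2$ and $\max\{0,d-4\}<s<\min\{3,d\}$, take $\rho_*=c(1-|x|^2)_+^{(s+2-d)/2}$. Its marginals are again $f$, so the proof of item (1) is unchanged. Step 4 also applies if $s\ge d-3$, the restriction that appears in \cite{FMMRSV}. That paper in addition covers exponents $3\le s\le5$ in dimensions $d\ge4$, which we do not consider.
\end{remark}

\section{Collapse for strong anisotropy}\label{sec_col}

Let $V$ be the $x_3$-axis or the $x_1x_2$-plane, let $k=\dim V$, and let $P$ be the orthogonal projection onto $V$. On $S^2$ put $y=|Pe|^2$ and $z=1-y$. For $0<s<k$, let $\rho_V$ be the centered minimizer for the potential $|x|^{-s}+|x|^2$ among probability measures carried by $V$. Its existence and uniqueness are part of the proof below. It is the measure $\rho_{\rm 1D}$ or $\rho_{\rm 2D}$ of \cite{CS3}.

\begin{theorem}\label{thm_col}
Let $0<s<k$ and
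\[
C_*=\frac{s(2k+2-s)}{(k-s)(k+2-s)} .
\]
If $\Omega$ satisfies {\bf (H)}, equals $1$ on $V\cap S^2$, and obeys $\Omega\ge1+C_*z$, then $\rho_V$ is the only minimizer of $E$ up to translation.

Now let $\Omega=1+\alpha\omega$, where $\omega$ is smooth and even, vanishes on $V\cap S^2$, and obeys $\omega\ge c_\omega z$ with $c_\omega>0$. Then there is $\alpha_*\in(0,C_*/c_\omega]$ such that $\rho_V$ is the only minimizer up to translation for $\alpha>\alpha_*$, and is not a minimizer for $0\le\alpha<\alpha_*$.
\end{theorem}

Since $z$ is the squared sine of the angle between $e$ and $V$, this contains \cite[Theorems 4.1 and 4.2]{CS3}. As in that paper, we compare $\Omega$ with a profile to which Theorem \ref{thm_ell} applies. Ours is explicit; compare the example for $s=1$ in \cite[Example 3.4]{MMRSV}.

\begin{proof}
The Laplacian $\Delta_V$ along $V$ acts on functions of $p=|Px|^2$ as $4p\,\partial_p^2+2k\,\partial_p$. Hence
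\[
\Delta_V^2|x|^{4-s}=(4-s)(2-s)(k-s)(k+2-s)\,|x|^{-s}\Omega_*(\bar x),
\]
where
\[
\Omega_*=1+\frac{2s}{k+2-s}\,z+\frac{s(s+2)}{(k-s)(k+2-s)}\,z^2,\qquad 1\le\Omega_*\le1+C_*z .
\]
The Fourier transform of $|x|^{4-s}$ is radial, so $\tO_*$ is a constant multiple of $y^2$. The constant is positive, by \eqref{FT} with a Gaussian $G$. By Theorem \ref{thm_ell}, the energy $E_*$ of $\Omega_*$ has a unique centered minimizer $\rho_A$, and $A^2=\lambda P+\mu(I-P)$. On matrices of this form, \eqref{F} is the convex function
\[
F(\lambda,\mu)=c\int_{S^2}y^2(\lambda y+\mu z)^{-s/2}\rd e+m\big(k\lambda+(3-k)\mu\big),\qquad c>0 .
\]
Let $\lambda_0>0$ minimize $F(\cdot,0)$. The distribution of $y$ has density proportional to $y^{k/2-1}(1-y)^{(1-k)/2}$. Using $\partial_\lambda F(\lambda_0,0)=0$ and evaluating a ratio of Beta integrals, we get
\[
\partial_\mu F(\lambda_0,0)=m(3-k)-mk\,\frac{\int_{S^2}y^{1-s/2}z\rd e}{\int_{S^2}y^{2-s/2}\rd e}=m(3-k)\Big(1-\frac{k}{k+2-s}\Big)>0 .
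\]
By convexity $(\lambda_0,0)$ minimizes $F$, so $\rho_A$ is carried by $V$. On measures carried by $V$, both $E_*$ and $E$ equal the isotropic energy. Thus $\rho_A=\rho_V$. Since $E\ge E_*$ with equality at $\rho_V$, the first assertion follows.

For the second, write $E_\alpha$ for the energy, and let $\alpha_*$ be the infimum of the $\alpha\ge0$ for which $\rho_V$ minimizes $E_\alpha$. The first assertion gives $\alpha_*\le C_*/c_\omega$. The energy $E_\alpha[\rho_V]$ does not depend on $\alpha$. By Theorem \ref{thm_ell}, $E_0$ has a nondegenerate minimizer, whose energy is strictly below that of $\rho_V$. This strict inequality persists for small $\alpha$, so $\alpha_*>0$.

Finally, suppose $\rho_V$ minimizes $E_\alpha$, and let $\alpha'>\alpha$. As $E_{\alpha'}\ge E_\alpha$, the measure $\rho_V$ also minimizes $E_{\alpha'}$, and every minimizer $\rho$ of $E_{\alpha'}$ satisfies $E_{\alpha'}[\rho]=E_\alpha[\rho]$. Since $\omega>0$ off $V$, this forces $x-x'\in V$ for $\rho\otimes\rho$-almost every $(x,x')$. So $\rho$ is carried by a translate of $V$, and is therefore a translate of $\rho_V$.
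\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} L.~A. Caffarelli and J.~L. V\'azquez, Asymptotic behaviour of a porous medium equation with fractional diffusion, \emph{Discrete Contin. Dyn. Syst.} 29 (2011).

\bibitem{CMMRSV} J.~A. Carrillo, J. Mateu, M.~G. Mora, L. Rondi, L. Scardia and J. Verdera, The ellipse law: Kirchhoff meets dislocations, \emph{Comm. Math. Phys.} 373 (2020).

\bibitem{CMMRSV2} J.~A. Carrillo, J. Mateu, M.~G. Mora, L. Rondi, L. Scardia and J. Verdera, The equilibrium measure for an anisotropic nonlocal energy, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{CS2} J.~A. Carrillo and R. Shu, Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2202.09237.

\bibitem{CS3} J.~A. Carrillo and R. Shu, Minimizers of 3D anisotropic interaction energies, arXiv:2206.14054.

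\bibitem{Fr} R.~L. Frank, Minimizers for a one-dimensional interaction energy, \emph{Nonlinear Anal.} 216 (2022).

\bibitem{FMMRSV} R.~L. Frank, J. Mateu, M.~G. Mora, L. Rondi, L. Scardia and J. Verdera, Explicit minimisers for anisotropic Riesz energies, \emph{Calc. Var. Partial Differential Equations}, published online 2025; arXiv:2504.11644.

\bibitem{HL} J.~L. Hodges and E.~L. Lehmann, The efficiency of some nonparametric competitors of the $t$-test, \emph{Ann. Math. Statist.} 27 (1956).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{MMRSV} J. Mateu, M.~G. Mora, L. Rondi, L. Scardia and J. Verdera, Explicit minimisers for anisotropic Coulomb energies in 3D, \emph{Adv. Math.} 434 (2023); arXiv:2210.06797.

\bibitem{MRS} M.~G. Mora, L. Rondi and L. Scardia, The equilibrium measure for a nonlocal dislocation energy, \emph{Comm. Pure Appl. Math.} 72 (2019).

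\bibitem{SV} A. Segatti and J.~L. V\'azquez, On a fractional thin film equation, arXiv:1902.01264.

\end{thebibliography}

\end{document}
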